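\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\bS}{\mathbb S}
\newcommand{\ov}{\overline}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Local simple connectivity of hyperbolic group boundaries]
{A simply connected hyperbolic group boundary that is not locally simply connected}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a torsion-free word hyperbolic group whose boundary is simply connected but not locally simply connected. Thus the cut point theorem has no analogue for the fundamental group.
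\end{abstract}

\maketitle

\centerline{0. Introduction}

\medskip

If the boundary of a word hyperbolic group is connected, then it is locally connected. This was proved in two steps. In \cite{BM}, Bestvina and Mess show that a connected boundary without cut points is locally connected. In \cite{Swarup}, building on work of Bowditch and Levitt, Swarup shows that a connected boundary has no cut points.

The first step has an analogue one dimension higher. In \cite{Barrett}, Barrett proves that the boundary of a one-ended hyperbolic group is locally simply connected if and only if the complement of each of its points is simply connected. Borrowing a term of Papasoglu and Tselekidis, we call a point of a simply connected space a {\it $\pi_1$-puncture-point} if its complement is not simply connected. Barrett's theorem leaves the second step open.

\medskip

\noindent{\bf Question.} {\it If the boundary of a hyperbolic group is simply connected, must it be locally simply connected? Equivalently, must it be free of $\pi_1$-puncture-points?}

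\medskip

Tselekidis has shown that the answer is yes for hyperbolic Coxeter groups. The absence of $\pi_1$-puncture-points is also the hypothesis under which Papasoglu and Tselekidis obtain a procedure for detecting simply connected boundaries. Both results are stated in \cite{Ts}. We show that in general the answer is no.

\medskip

\noindent{\bf Main Theorem.} {\it There is a torsion-free hyperbolic group $G$, acting geometrically on a $\cat(0)$ cube complex, with the following properties.
\begin{enumerate}
\item $\partial G$ is simply connected and has dimension two.
\item $\partial G$ contains a circle such that, for every point $\xi$ of this circle, $\partial G-\{\xi\}$ has non-trivial fundamental group and $\partial G$ is not locally simply connected at $\xi$.
\end{enumerate}}

\medskip

Since orbits in $\partial G$ are dense, so are the $\pi_1$-puncture-points. Two is the least possible dimension for such an example.

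The difficulty lies in keeping the boundary simply connected. If there are arbitrarily small loops which bound only large disks, then infinitely many of them can be strung together into one loop, and they cannot be contracted one at a time. This is why Griffiths' union of two cones on the Hawaiian earring is not simply connected \cite{Griffiths}. In our example all of the small loops can be carried around a circle simultaneously, and each is gradually used up on the way. Informally, we attach a loop to every horoball of the hyperbolic plane. It can slide anywhere in that horoball, and it can be contracted only by sliding it to the point at infinity of the horoball. There are uncountably many horoballs, so we store these loops in the direct factors of one finitely presented group.

Section 1 contains preliminaries. In Section 2 we construct the finitely presented group. In Section 3 we describe horoballs by local rules and prove the geometric fact that we need about them (Lemma \ref{track}). These are combined in Section 4 to give a complex with a cocompact surface group action, whose compactification by a circle is simply connected and has $\pi_1$-puncture-points. In Section 5 we apply the reflection trick of Davis \cite{Davis83} to obtain a hyperbolic group. In Section 6 we transfer both properties to its boundary.

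\section{Hyperbolic and Coxeter group preliminaries}

Here we fix notation and recall some standard facts. Our general references are \cite{BH} and \cite{DavisBook}.

Simply connected spaces are understood to be path connected. A space is {\it locally simply connected at} $z$ if each neighborhood $U$ of $z$ contains a neighborhood of $z$ in which every loop is null-homotopic in $U$. This is the weaker of the two usual definitions, so our example fails both.

Suppose $X$ is a proper geodesic hyperbolic space, and fix a metric on the compact space $\ov X=X\cup\partial X$. The {\it size} of a subset is its diameter in this metric. The next lemma follows from the description of the topology of $\ov X$ by Gromov products.

\begin{lemma}\label{small}
For each $\epsilon>0$ there is a compact set $B\subset X$ such that every geodesic segment or ray missing $B$ has size less than $\epsilon$.
\end{lemma}

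Suppose $L$ is a locally finite, finite dimensional flag complex with countable vertex set $S$. We identify a simplex with its set of vertices and allow the empty simplex. We write $L-\sigma$ for the full subcomplex on $S-\sigma$. The right-angled Coxeter group $W$ of $L$ is generated by the involutions $s\in S$, two of which commute when they are adjacent. Its Davis complex $\Sigma$ is a $\cat(0)$ cube complex with vertex set $W$, having one cube {\it of type} $\sigma$ for each coset $w\langle\sigma\rangle$, where $\sigma$ is a simplex. The hyperplanes of $\Sigma$ are called {\it walls}. Write $v\le w$ if every wall separating $1$ from $v$ also separates $1$ from $w$. We use the following facts.
\begin{enumerate}
\item The set $\In(w)=\{s\in S: ws<w\}$ is a simplex, and so is the set $\In(w^{-1})=\{s\in S:s\le w\}$.
\item Each $w$ has finitely many predecessors, and each coset $w\langle\sigma\rangle$ has a greatest element. This element is $w$ exactly when $\sigma\subset\In(w)$.
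\item If $L$ is {\it flag-no-square}, meaning that every cycle of length four has a diagonal, then $\Sigma$ is hyperbolic (Gromov's criterion).
\end{enumerate}

Let $Y$ be the Davis complex of a 5-cycle, and let $H$ be a torsion-free subgroup of finite index in the corresponding Coxeter group. Then $H$ is a closed surface group acting freely on $Y$. We identify $Y$ with the Poincar\'e disk, tiled by regular quadrilaterals with five at each vertex. Its boundary is the unit circle $\bS$, and we measure size in $\ov Y$ with the Euclidean metric. The edge path metric on the 1-skeleton $Y^{(1)}$ is denoted by $d$.

\begin{defn}[$H$-complex]
An {\it $H$-complex} is a connected CW complex $Z$ on which $H$ acts, permuting the cells freely with finitely many orbits. Choose an equivariant map $q:Z\to Y$. We compactify $Z$ to $\ov Z=Z\cup\bS$, where $q$ is extended by the identity on $\bS$, and a sequence converges to $\xi\in\bS$ when its image under $q$ does.
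\end{defn}

This does not depend on $q$. We use the same notation for closed subsets of $Z$ with relatively compact complement. A map or homotopy between such spaces is {\it bounded} if it moves images in $Y$ a bounded hyperbolic distance. It then extends continuously by the identity on $\bS$. Equivariant maps and homotopies are bounded.

\begin{lemma}\label{skeleton}
If $Z$ is a 2-dimensional $H$-complex, then $\ov Z$ is path connected and every loop in $\ov Z$ is homotopic to a loop in $Z^{(1)}\cup\bS$.
\end{lemma}

\begin{proof}
Each point of $\bS$ is the limit of an edge ray in $Z$, so $\ov Z$ is path connected. Consider a loop and an open 2-cell. Only finitely many of the excursions of the loop into the cell meet a given small disk in its interior. After a homotopy within the cell the loop misses a point of that disk, and we push it radially from this point to the boundary of the cell. Do this in all 2-cells at once. The homotopy is continuous because $Z$ is locally finite and its cells are uniformly bounded.
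\end{proof}

\section{A group with many direct factors}

The goal of this section is Proposition \ref{factors}. Only its statement is used later.

\begin{defn}[Subshift of finite type]
Let $A$ be a finite set and $\mathcal F$ a finite subset of $A\times H\times A$. The corresponding {\it subshift of finite type} is the compact space
$$\Omega=\{\theta\in A^H : (\theta(h),g,\theta(hg))\notin\mathcal F\text{ for all }g,h\in H\},$$
with the action $(g\theta)(h)=\theta(g^{-1}h)$.
\end{defn}

\begin{proposition}\label{factors}
Suppose $\Omega$ is a subshift of finite type. There is a finitely presented group $R$, an action of $H$ on $R$ by automorphisms, and a finitely presented subgroup $R(E)$ for each clopen set $E\subset\Omega$, such that:
\begin{enumerate}
\item $R(\Omega)=R$, and $R(E\cup E')=R(E)\times R(E')$ if $E\cap E'=\emptyset$.
\item $hR(E)=R(hE)$ for all $h\in H$.
\item Each $\theta\in\Omega$ determines a non-trivial quotient $R_\theta$ of $R$, in which the image of $R(E)$ is everything if $\theta\in E$ and is trivial otherwise.
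\end{enumerate}
\end{proposition}

Finitely generated groups with arbitrarily long direct decompositions go back to \cite{Jones}. In \cite{PropT}, such groups are obtained as groups of elementary matrices over a ring with many central idempotents. We also begin with a ring, but we need it to be finitely presented and to carry an action of $H$.

\begin{lemma}\label{ring}
There is a finitely presented unital ring $\Lambda$, an action of $H$ on $\Lambda$, and an equivariant unital homomorphism from the ring of locally constant functions $\Omega\to\mathbb Z$ to the center of $\Lambda$, with the following property. For each $\theta\in\Omega$ there is a non-zero $\Lambda$-module on which every such function $f$ acts as multiplication by $f(\theta)$.
\end{lemma}

\begin{proof}
We may assume $(a,1,b)\in\mathcal F$ whenever $a\ne b$. Fix a finite monoid presentation of $H$. Below, $s$ ranges over its generators, $a$ over $A$, and $g$ over the elements of $H$ occurring in $\mathcal F$. Let $T$ be the finite set of symbols
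$$l_s,\quad u,\quad c,\quad \bar c,\quad d_g,\quad p_a.$$
The generators of $\Lambda$ are the symbols $t$ and $t'$ for $t\in T$. We let $(t')'$ stand for the word $\bar c\,t'c$, so that $x'$ is defined for every generator $x$. The relations are:
\begin{enumerate}
\item[(R1)] The $l_s$ satisfy the relations of $H$, as do the $l'_s$, and $c\bar c=\bar cc=1$.
\item[(R2)] $xp_a=p_ax'$, \ $x'l_s=l_sx'$ \ and \ $x'u=ux$ \ for every generator $x$.
\item[(R3)] $\sum_ap_al_s=\sum_ap_a$ \ and \ $\sum_ap_au=1$.
\item[(R4)] $d_gl_s=l_sl'_sd_g$ \ and \ $d_gu=ul_gu$.
\item[(R5)] $p_ap'_bd_g=0$ \ for $(a,g,b)\in\mathcal F$.
\end{enumerate}
Here $l_h$ and $l'_h$ are defined for all $h\in H$ by (R1). Put $e_{h,a}=p_al_hu$.

Call a pair $(x,y)$ of elements of $\Lambda$ {\it matched} if $xp_a=p_ay$, $yl_s=l_sy$ and $yu=ux$ for all $a$ and $s$. Coordinatewise products of matched pairs are matched. For a matched pair,
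$$xe_{h,a}=p_ayl_hu=p_al_hyu=e_{h,a}x.$$
So $e_{h,a}$ is central by (R2), and $\sum_ae_{h,a}=1$ by (R3). Relations (R2) and (R4) give $d_gl_h=l_hl'_hd_g$. As $(p_bl_h,p'_bl'_h)$ is matched, for $(a,g,b)\in\mathcal F$ we have
$$e_{h,a}e_{hg,b}=p_al_h\,(up_bl_h)\,l_gu=p_al_h\,p'_bl'_h\,ul_gu=p_ap'_b\,l_hl'_hd_g\,u=p_ap'_bd_g\,l_hu=0.$$
In particular, for fixed $h$ the $e_{h,a}$ are orthogonal idempotents. Sending the characteristic function of $\{\theta:\theta(h)=a\}$ to $e_{h,a}$ therefore defines a homomorphism on the ring of locally constant functions on $A^H$. By compactness, a function vanishing on $\Omega$ is supported in finitely many of the sets $\{\theta:\theta(h)=a,\ \theta(hg)=b\}$ with $(a,g,b)\in\mathcal F$. It is thus sent to zero, and the homomorphism descends to functions on $\Omega$.

Next we define the action. Let $\alpha_h$ send $p_a$ to $p_al_h$ and $p'_a$ to $p'_al'_h$, and fix the other generators. This does not affect (R1) or (R4). It preserves (R3) because $\sum_ap_al_h=\sum_ap_a$, and it preserves (R5) because $p_al_hp'_bl'_hd_g=p_ap'_bd_gl_h$. For (R2) it is enough that $(\alpha_h(x),\alpha_h(x'))$ be matched for each generator $x$. This pair equals $(x,x')$ unless $x$ is $p_a$ or $p'_a$. In those two cases it equals
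$$(p_a,p'_a)\,(l_h,l'_h)\qquad\text{or}\qquad(p'_a,\bar cp'_ac)\,(l'_h,\bar cl'_hc),$$
which is a product of matched pairs. So $\alpha_h$ is an endomorphism. On generators we see that $\alpha_1$ is the identity and $\alpha_k\alpha_h=\alpha_{kh}$. Also $\alpha_k(e_{h,a})=e_{kh,a}$, which is the required equivariance.

Finally, fix $\theta\in\Omega$. Let $V$ be free abelian of countably infinite rank, and fix an identification $V=\mathbb ZH\otimes V$. For $x\in\End(V)$ put $D(x)=1\otimes x\in\End(V)$. A bijection $H\times H\to H$ gives an isomorphism
$$c:V=\mathbb ZH\otimes\mathbb ZH\otimes V\longrightarrow\mathbb ZH\otimes V=V$$
such that $D(D(x))=c^{-1}D(x)c$ for all $x$. Let $\bar c=c^{-1}$, and define
$$l_s(h\otimes v)=sh\otimes v,\qquad u(v)=1\otimes v,\qquad d_g(h\otimes v)=h\otimes(hg\otimes v).$$
Let $p_a(h\otimes v)$ be $v$ if $\theta(h)=a$ and $0$ otherwise. For $t\in T$ let $t'$ act as $D(t)$. Then $x'$ acts as $D(x)$ for every generator $x$, and (R1)--(R4) follow directly from the formulas. The operator $p_ap'_bd_g$ kills $h\otimes v$ unless $\theta(h)=a$ and $\theta(hg)=b$, so (R5) holds as well. On this module $e_{h,a}$ is $1$ if $\theta(h)=a$ and $0$ otherwise.
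\end{proof}

Recall that the Steinberg group $\St_4(\Lambda)$ has generators $x_{ij}(\lambda)$, for $\lambda\in\Lambda$ and distinct $i,j\in\{1,2,3,4\}$. The relations are $x_{ij}(\lambda)x_{ij}(\mu)=x_{ij}(\lambda+\mu)$, \ $[x_{ij}(\lambda),x_{jk}(\mu)]=x_{ik}(\lambda\mu)$ for $i\ne k$, and $[x_{ij}(\lambda),x_{kl}(\mu)]=1$ for $j\neq k$ and $i\ne l$. The following is due to Krsti\'c and McCool \cite[Theorem 3]{KM}.

\begin{thm}\label{km}
If $\Lambda$ is a finitely presented unital ring, then $\St_4(\Lambda)$ is a finitely presented group.
\end{thm}

\begin{proof}[Proof of Proposition \ref{factors}]
Let $R=\St_4(\Lambda)$, with $\Lambda$ as in Lemma \ref{ring}. Let $e_E\in\Lambda$ be the image of the characteristic function of $E$, and let $R(E)$ be generated by the elements $x_{ij}(\lambda e_E)$. Then (2) holds.

If $E$ and $E'$ are disjoint, then $x_{ij}(\lambda e_E)$ commutes with $x_{kl}(\mu e_{E'})$. This is immediate from the relations unless $(k,l)=(j,i)$. In that case it follows by writing $x_{ji}(\mu e_{E'})=[x_{jm}(\mu e_{E'}),x_{mi}(e_{E'})]$ for a third index $m$. The subgroups $R(E)$ and $R(E')$ generate $R(E\cup E')$, and $\lambda\mapsto\lambda e_E$ induces a retraction $R\to R(E)$ which kills $R(E')$. This proves (1). It also shows that $R(E)$ is a direct factor of $R$, so it is finitely presented. For (3), let $R_\theta$ be the image of $R$ in $GL_4(\End(V))$, where $V$ is the module associated to $\theta$.
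\end{proof}

\section{Horoballs}

In this section we define the subshift to which Proposition \ref{factors} will be applied. Its points are combinatorial horoballs in $Y$. The encoding of horofunctions by local rules is due to Gromov and to Coornaert and Papadopoulos \cite{CP}. For $Y$ it can be done by hand.

\begin{defn}[Configuration]
A {\it configuration} is an orientation of the edges of $Y$, together with a set of {\it marked} vertices, satisfying the rules below. We write $x\to u$ for an oriented edge and say that it {\it descends} from $x$.
\begin{enumerate}
\item[(H1)] Opposite sides of each square are oriented in parallel.
\item[(H2)] The edges descending from a vertex form a non-empty simplex of its link. So there is either one of them, or two which span a square.
\item[(H3)] If $x$ is marked and $x\to u$, then $u$ is marked, and so is every $x'$ with $x'\to u$.
\end{enumerate}
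From now on $\Omega$ is the space of configurations, and $E_x$ is the clopen set of those in which the vertex $x$ is marked.
\end{defn}

To see that $\Omega$ is a subshift of finite type, take a finite subcomplex $Y_0$ so large that each instance of a rule lies in some $H$-translate of $Y_0$. Let $A$ be the set of restrictions of configurations to $Y_0$, and record $\theta$ as the function $h\mapsto(h^{-1}\theta)|_{Y_0}$. The forbidden triples are those $(a,g,b)$ for which $a$ and $gb$ disagree somewhere on $Y_0\cap gY_0$.

By (H1) and the simple connectivity of $Y$, each configuration has an integer valued {\it height function} $b$ on the vertices, with $b(u)=b(x)-1$ whenever $x\to u$. As $b$ is 1-Lipschitz, descending edge paths are geodesics of $Y^{(1)}$. The proof of part (2) below uses the fans of Mihalik, Ruane and Tschantz \cite[Section 5]{MRT}.

\begin{lemma}\label{horo}
Let $\theta$ be a configuration with height function $b$.
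\begin{enumerate}
\item All descending rays converge to the same point $\omega(\theta)\in\bS$.
\item If $x$ is marked and $b(y)\le b(x)$, then $y$ is marked.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose an edge path ascends to a vertex and then descends. By (H1) and (H2), these two edges either cancel or can be replaced by two edges which descend and then ascend. Repeating this, we see that any two vertices have a common descendant. If two descending rays start at $x$, their $n$th vertices lie on geodesics from $x$ to a common descendant, so they are uniformly close by hyperbolicity. Thus all descending rays from $x$ have the same limit. This limit is shared by the descendants of $x$, and (1) follows.

Call $x$ a {\it child} of $u$ if $x\to u$. Every vertex has children. Let $\sim$ be the equivalence relation generated by being children of a common vertex. By (H3), descendants of marked vertices are marked, as are vertices equivalent to marked vertices. So for (2) it suffices to show that vertices of the same height are equivalent. By induction on their distance to a common descendant, this reduces to showing that equivalent vertices $u$ and $u'$ have equivalent children.

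We may assume $u$ and $u'$ are children of a vertex $w$. The link of $w$ is a 5-cycle, which is not separated by the simplex of descending edges. Hence $wu$ and $wu'$ are joined by a fan of ascending edges in which consecutive edges span a square, and we may assume that they span a square themselves. By (H1) its fourth vertex is a child of both $u$ and $u'$.
\end{proof}

\begin{lemma}\label{exist}
For each vertex $x$ and each $\xi\in\bS$ there is a configuration in $E_x$ whose marked vertices accumulate only at $\xi$.
\end{lemma}

\begin{proof}
Choose vertices $z_n\to\xi$ such that the functions $d(\cdot,z_n)-d(x,z_n)$ converge pointwise to a function $b$. Orienting every edge toward $z_n$ satisfies (H1), and satisfies (H2) except at $z_n$. So the orientation given by $b$ satisfies both. Mark the vertices with $b\le0$. Then (H3) holds and $x$ is marked. If $y$ is marked, the Gromov product of $y$ and $z_n$ at $x$ is at least $d(x,y)/2$ for large $n$. Hence marked vertices which leave every finite set converge to $\xi$.
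\end{proof}

Let $\rho_t$ be the rotation of the closed disk $\ov Y$ through the angle $t$. The next lemma says that inside any horoball containing $x$ we can follow the rotating point $\rho_tx$, until we reach a place from which the horoball runs directly out to infinity. By an edge path we mean here one with any continuous monotone parametrization.

\begin{lemma}\label{track}
Let $0<\epsilon\le2$. All but finitely many vertices $x$ have the following property. There is a finite partition of $E_x$ into clopen sets, and for each part $E$ an edge path $\beta:[0,T]\to Y^{(1)}$ from $x$ to a vertex $y$, with $T\le3\pi$, such that:
\begin{enumerate}
\item $|\beta(t)-\rho_tx|\le\epsilon$ for all $t\in[0,T]$.
\item Every vertex of $\beta$ is marked in every configuration of $E$.
\item In every configuration of $E$, each descending ray from $y$ has size at most $\epsilon$.
\end{enumerate}
For $\epsilon=2$, every vertex has this property.
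\end{lemma}

\begin{proof}
For $\epsilon=2$ we use the constant path. In general let $\delta=\epsilon/10$. By Lemma \ref{small} there is a compact disk $B\subset Y$, centered at $0$, such that geodesics of $Y^{(1)}$ missing $B$ have size less than $\delta$. Choose a circle $C\subset Y$, centered at $0$ and enclosing $B$, so close to $\bS$ that:
\begin{enumerate}
\item[(a)] Every square meeting $C$ has size less than $\delta$.
\item[(b)] If $\omega\in\bS$ and $y$ is a vertex of a square containing the point $C\cap[0,\omega]$, then every geodesic ray of $Y^{(1)}$ from $y$ to $\omega$ misses $B$.
\end{enumerate}
We can arrange (b) because, by stability of quasi-geodesics, such a ray lies within a uniform hyperbolic distance of the part of the radius $[0,\omega]$ outside $C$.

Suppose $x$ lies outside $C$, and let $\theta\in E_x$. We first find a path $\beta$ which satisfies (1), whose vertices are marked in $\theta$, and from whose endpoint no descending ray of $\theta$ meets $B$.

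\smallskip

{\bf Case 1.} No descending ray from $x$ meets $B$.

Take the constant path, with $T=0$.

\smallskip

{\bf Case 2.} Some descending ray from $x$ meets $B$.

This ray contains a vertex $z$ of an edge meeting $B$, and $b(z)=b(x)-d(x,z)$. By Lemma \ref{horo}, every vertex within $d(x,z)$ of $z$ is marked. There are only finitely many possibilities for $z$. So if $x$ is outside a finite set, which does not depend on $\theta$, then all vertices of all squares meeting $C$ are marked.

For $0\le t\le\delta$, let $\beta$ follow the ray up to its first vertex which belongs to a square meeting $C$. This part of the ray is marked and misses $B$, so it has size less than $\delta$. Let $v$ be a point of $C$ in that square. Then $|v-x|<2\delta$. Choose $t_0\in[0,2\pi)$ with $\rho_{t_0}v\in[0,\omega(\theta)]$. Continue $\beta$ along the boundaries of the squares through which the arc $\rho_tv$, $0\le t\le t_0$, passes, so that $\beta(\delta+t)$ and $\rho_tv$ always lie in a common square. By (a), $|\beta(t)-\rho_tx|\le4\delta$ throughout. By (b) and Lemma \ref{horo}, no descending ray from the final vertex $y$ meets $B$.

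\smallskip

In both cases the same path works for every configuration which agrees with $\theta$ on a ball about $y$ large enough to contain $\beta$ and $B$, since a descending ray from $y$ cannot return to this ball after leaving it. These configurations form a clopen neighborhood of $\theta$. Finitely many such neighborhoods cover $E_x$, and we refine them to a partition.
\end{proof}

\section{Sliding loops}

We now use the group $R$ which Proposition \ref{factors} associates to $\Omega$ to build an $H$-complex $N$. The two results of this section, Propositions \ref{sc} and \ref{puncture}, are versions of the Main Theorem for $\ov N$.

\begin{defn}[The complex $N$]
At each vertex $y$ of $Y$ attach, by its vertex, the complex $P_y$ of a finite presentation of $R(E_y)$. The edges of $P_y$ are called {\it petals}. For each edge $e$ of $Y$, with endpoints $y$ and $y'$, choose finitely many generators of $R(E_y\cap E_{y'})$. Represent each generator by an edge loop $\lambda$ in $P_y$ and by an edge loop $\lambda'$ in $P_{y'}$, and attach a 2-cell along $\lambda e(\lambda')^{-1}e^{-1}$. Since $H$ permutes the cells of $Y$ freely, all choices can be made equivariantly. The result is a 2-dimensional $H$-complex $N$. We take $q:N\to Y$ to be a retraction which sends $P_y$ to $y$ and the 2-cells just attached along $e$ to $e$.
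\end{defn}

Suppose $E\subset E_y\cap E_{y'}$ and $r\in R(E)$. Then $r$ is a word in the generators chosen for $e$. So a loop in $P_y$ representing $r$ is homotopic in $q^{-1}(e)$ to a loop in $P_{y'}$ representing $r$, with the base point moving along $e$. We call this {\it sliding} $r$ along $e$.

\begin{lemma}\label{kill}
Suppose $E\subset E_y$ is clopen and non-empty. Let $U\subset\ov Y$ be the closure of the union of the descending rays from $y$, taken over all configurations in $E$. Then a loop in $P_y$ representing an element $r\in R(E)$ is null-homotopic in $q^{-1}(U)\subset\ov N$.
\end{lemma}

\begin{proof}
Partition $E$ into non-empty clopen sets $E^1,\ldots,E^k$ such that one edge $e_i=yy_i$ descends from $y$ in all configurations of $E^i$. By (H3), $E^i\subset E_{y_i}$. Write $r=r_1\cdots r_k$ with $r_i\in R(E^i)$, and slide $r_i$ along $e_i$. This extends the loop to a map of a disk with $k$ holes, where the boundary of the $i$th hole represents $r_i$ in $P_{y_i}$. Repeat the construction inside the $i$th hole with $(y_i,E^i,r_i)$, and continue. We take the holes at stage $n$ to be disjoint closed disks of diameter at most $2^{-n}$, lying in the interiors of the holes at stage $n-1$.

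A point which lies in a hole at every stage determines a decreasing sequence of non-empty clopen sets and an edge ray from $y$. The ray is descending for any configuration in the intersection of these sets. Send the point to the limit of the ray. The image under $q$ of a hole at stage $n$ then lies in the closure of a union of geodesic rays which have a common initial vertex and stay at distance at least $n$ from $y$. By Lemma \ref{small} its size tends to zero with $n$. So the map of the disk is continuous.
\end{proof}

\begin{proposition}\label{sc}
The space $\ov N$ is simply connected.
\end{proposition}

\begin{proof}
Let $J$ be the union of $\ov Y$ and all the petals. By Lemma \ref{skeleton} it suffices to homotope the inclusion $J\to\ov N$ to a map into the disk $\ov Y$.

Choose numbers $\epsilon(x)\le 2$, tending to zero as $x$ leaves finite sets, such that the vertex $x$ has the property in Lemma \ref{track} for $\epsilon(x)$. Fix $x$ and write $\epsilon=\epsilon(x)$. Let $E^1,\ldots,E^k$ be the partition of $E_x$, and let $\beta_i:[0,T_i]\to Y^{(1)}$ be the corresponding paths, with endpoints $y_i$. A petal at $x$ represents a product $r_1\cdots r_k$ with $r_i\in R(E^i)$. We first homotope it in $P_x$ to a product $\lambda_1\cdots\lambda_k$ of loops representing the $r_i$. Doing this for all petals is a bounded homotopy of $J$ fixing $\ov Y$.

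Next we move $\lambda_i$ through loops $\lambda_i^t$, for $0\le t\le4\pi$, in three steps.
\begin{enumerate}
\item For $0\le t\le T_i$, slide $r_i$ along $\beta_i$, with base point $\beta_i(t)$. This is possible by Lemma \ref{track}(2).
\item For $T_i\le t\le T_i+\epsilon$, contract the loop to its base point $y_i$ by Lemma \ref{kill}. By Lemma \ref{track}(3), its image under $q$ stays within $\epsilon$ of $y_i$.
\item For $t\ge T_i+\epsilon$, use the constant loop at $\rho_{t-T_i-\epsilon}\,y_i$.
\end{enumerate}
Let $\eta_i^t$ be the Euclidean segment in $Y$ from $\rho_tx$ to the base point of $\lambda^t_i$. Define $\Phi_t:J\to\ov N$ to be $\rho_t$ on $\ov Y$, and to map our petal to the loop
$$\prod_{i=1}^k\eta_i^t\,\lambda_i^t\,(\eta_i^t)^{-1},$$
which is based at $\rho_tx$.

This homotopy is continuous on $\ov Y$ and on each petal. In step (1), $q(\lambda_i^t)$ lies in an edge containing $\beta_i(t)$. These edges leave every compact set as $x$ does, so their sizes tend to zero. In steps (2) and (3), $q(\lambda_i^t)$ lies within $3\epsilon$ of $\rho_tx$. Thus the image under $q\Phi_t$ of a petal at $x$ lies in a Euclidean ball about $\rho_tx$ whose radius tends to zero, uniformly in $t$, as $x$ approaches $\bS$. This gives continuity at the points of $\bS\times[0,4\pi]$. Finally $\Phi_{4\pi}(J)\subset\ov Y$, since $T_i+\epsilon\le4\pi$.
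\end{proof}

\begin{proposition}\label{puncture}
For each vertex $x$ of $Y$ and each $\xi\in\bS$, some petal at $x$ is essential in $\ov N-\{\xi\}$.
\end{proposition}

\begin{proof}
Let $\theta$ be given by Lemma \ref{exist}. We define a map from $N$ to a $K(R_\theta,1)$. Send $Y$ to the base point. On $P_y$ use a map inducing $R(E_y)\to R_\theta$. If $y$ is unmarked in $\theta$ this homomorphism is trivial, and we use the constant map. The map extends over each remaining 2-cell, because its loops $\lambda$ and $\lambda'$ represent the same element of $R$. If both ends of the edge $e$ are unmarked, we use the constant extension.

The map is constant near each point of $\bS-\{\xi\}$, so it extends continuously to $\ov N-\{\xi\}$. As $x$ is marked, the petals at $x$ are sent to generators of the non-trivial group $R_\theta$.
\end{proof}

\section{The reflection construction}

In this section we thicken $N$ to the nerve of an infinitely generated Coxeter group $W$, and show that $W\rtimes H$ is hyperbolic. The condition on $L-\sigma$ in the first lemma is a compactified version of the one used by Davis and Meier \cite{DM} to study Coxeter groups at infinity. We use Dranishnikov's theorem that every 2-dimensional simplicial complex has a flag-no-square subdivision \cite[Proposition 2.1]{Dr}.

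\begin{lemma}\label{nerve}
There is a 2-dimensional flag-no-square $H$-complex $L$, with $L/H$ simplicial, which contains $N$ as an equivariant retract and has the following property. For every simplex $\sigma$, including the empty one, $L-\sigma$ is connected and $\ov{L-\sigma}$ is simply connected.
\end{lemma}

\begin{proof}
Triangulate $N/H$ and embed it in $\mathbb R^5$. Take a regular neighborhood, triangulated with $N/H$ as a subcomplex, and let $M$ be its $H$-cover containing $N$. As a space, $L$ is the 2-skeleton $M^{(2)}$. An equivariant deformation retraction of $M$ onto $N$ gives the retraction $L\to N$. By cellular approximation it also gives an equivariant homotopy, within $L$, of $M^{(1)}$ into $N$. So $\ov L$ is simply connected by Lemma \ref{skeleton} and Proposition \ref{sc}.

Let $\tau$ be a non-empty simplex of $M^{(2)}$, and let $\st(\tau)$ be its open star in $M^{(2)}$. The join of $\partial\tau$ with the link of $\tau$ in $M$ is a 4-sphere or a 4-ball. Its 2-skeleton is therefore a simply connected subcomplex of $L\setminus\st(\tau)$. Mapping the simplices which contain $\tau$ into this subcomplex, in order of dimension, we obtain a retraction of $L$ onto $L\setminus\st(\tau)$. Hence $L\setminus\st(\tau)$ is connected and $\ov L\setminus\st(\tau)$ is simply connected.

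Now subdivide $L/H$ barycentrically, take a flag-no-square subdivision of the result, and lift it to $L$. A cycle of length three or four in $L$ projects to an embedded cycle, and the triangles filling the projection lift. So $L$ is flag-no-square.

Let $\sigma$ be a non-empty closed simplex of this triangulation. It lies in a barycentric simplex, so the simplices of $M$ whose interiors meet $\sigma$ form a chain. Let $\tau$ be the smallest of them, and let $p$ be a point of $\sigma$ in the interior of $\tau$. Then $\sigma\subset\st(\tau)$, and $\st(\tau)$ is an open cone with vertex $p$, in which $\sigma$ is star-shaped about $p$. Pushing radially away from $p$ is a deformation retraction of the complement $L\setminus\sigma$ onto $L\setminus\st(\tau)$. This complement also deformation retracts onto the full subcomplex $L-\sigma$. Both deformations are stationary outside a compact set, so they extend over $\bS$.
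\end{proof}

Let $S$ be the vertex set of $L$, let $W$ be its right-angled Coxeter group, and let $\Sigma$ be the Davis complex. The group $H$ permutes $S$, so $G_1=W\rtimes H$ acts on $\Sigma$. It also acts on $Y$ through $H$.

\begin{lemma}\label{hyp}
The group $G_1$ is hyperbolic. It has a torsion-free subgroup $G$ of finite index, and $\dim\partial G\le2$.
\end{lemma}

\begin{proof}
The graph $\Sigma^{(1)}$ is hyperbolic. The finitely generated group $G_1$ acts on it with finitely many orbits of edges and finite edge stabilizers, and the vertex stabilizers are the conjugates of $H$. An embedded circuit of length $n$ bounds a disk diagram with at most $n^2$ squares, and this diagram is a topological disk. Since $L$ is locally finite, each edge of $\Sigma$ lies in finitely many squares. Hence each edge lies in finitely many embedded circuits of length $n$; that is, the graph is fine. Thus $G_1$ is hyperbolic relative to $H$, by the definition in \cite{Bow}. A finitely generated group which is hyperbolic relative to a hyperbolic subgroup is hyperbolic \cite[Corollary 2.41]{Osin}.

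Let $G$ be the kernel of the homomorphism $G_1\to(\mathbb Z/2)^{S/H}$ which kills $H$ and sends $s\in S$ to the basis element of its orbit. An element of finite order lies in $W$, so it is conjugate to the product of the vertices of a simplex. These vertices lie in different orbits, and so $G$ is torsion-free. Now $G$ acts on the contractible 3-complex $\Sigma$, with surface groups as vertex stabilizers and trivial stabilizers for the other cubes. So $\operatorname{cd}G\le3$, and $\dim\partial G=\operatorname{cd}G-1$ by \cite{BM}.
\end{proof}

To study the boundary we need a proper space on which $G_1$ acts. Regard $Y$ as a $\cat(0)$ square complex. Choose finite convex subcomplexes $C_s\subset Y$ for $s\in S$, equivariantly and so large that $C_\sigma=\bigcap_{s\in\sigma}C_s$ is non-empty for every simplex $\sigma$. Put $C_\emptyset=Y$. Define $X\subset Y\times\Sigma$ to be the union of the subcomplexes $C_\sigma\times c$, where $\sigma$ is a simplex and $c$ is a cube of type $\sigma$.

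\begin{lemma}\label{cube}
$X$ is a locally finite $\cat(0)$ cube complex on which $G_1$ acts geometrically.
\end{lemma}

\begin{proof}
Each vertex of $Y$ lies in finitely many $C_s$, so $X$ is locally finite. The group $G_1$ acts freely on its vertices with finitely many orbits. Over an open cube of type $\sigma$, the projection $X\to\Sigma$ is a product with contractible fiber $C_\sigma$. So the projection is a homotopy equivalence, and $X$ is simply connected.

A family of pairwise adjacent vertices in the link of $(y,w)$ consists of some edges of $Y$ at $y$ and a set $\sigma\subset S$. The edges span a cube of $Y$, and $\sigma$ is a simplex because $L$ is flag. For $s\in\sigma$ the subcomplex $C_s$ contains each of the edges, so by convexity it contains the cube. Thus the links of $X$ are flag.
\end{proof}

So $X$ is hyperbolic and $\partial X=\partial G$. The preimage of a wall of $\Sigma$ is a hyperplane of $X$, which we also call a wall. The walls cut $X$ into closed convex {\it chambers} $wK$, for $w\in W$, where
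$$K=\bigcup_\sigma\,C_\sigma\times[0,\tfrac12]^\sigma\ \subset\ Y\times[0,\tfrac12]^S.$$
The {\it mirror} $K_s$ is the part of $K$ where the $s$-coordinate is $\frac12$. The projection $K\to Y$ is a quasi-isometry, so we may identify the limit set of $K$ in $\partial X$ with $\bS$. For subsets of $X$, a bar denotes closure in $\ov X$.

\begin{lemma}\label{mirrors}
For each simplex $\sigma$ there is a homotopy equivalence between $\bigcup_{s\notin\sigma}K_s$ and $L-\sigma$ in which the maps and homotopies are bounded. In particular this union is connected, and its closure in $\ov X$ is simply connected.
\end{lemma}

\begin{proof}
For non-empty $\tau\subset S$, the intersection $\bigcap_{s\in\tau}K_s$ is non-empty exactly when $\tau$ is a simplex. It then deformation retracts onto a copy of $C_\tau$, by shrinking the coordinates in $S-\tau$, and so it is contractible. The cover of $L-\sigma$ by the closed barycentric stars of its vertices has the same pattern of intersections, and these too are contractible. As in the proof of the nerve theorem, we obtain maps in both directions, and homotopies from their compositions to the identity, which respect the two covers. They are bounded, since $K_s$ and the star of $s$ have images in $Y$ uniformly close to $q(s)$. Now apply Lemma \ref{nerve}.
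\end{proof}

\section{Proof of the Main Theorem}

We approach $\partial X$ by adding one chamber at a time. This is the method of \cite{Davis83}, and it is used to describe boundaries of Coxeter groups in \cite{Fischer}. Some care is needed here because the compactified chambers carry the wild topology of $\ov N$.

Fix a base point $o\in Y\times\{0\}\subset K$. It lies in no wall. Walls have convex product neighborhoods, so a geodesic from $o$ meets a wall in at most one point, and crosses the wall there unless it ends there. For $z\in X$, the elements $w$ with $z\in wK$ form a coset of some $\langle\sigma\rangle$. Let $m(z)$ be the greatest of them. The walls separating $1$ from $m(z)$ are exactly those which meet $[o,z]$. We record some consequences.
\begin{enumerate}
\item[(i)] A point $z\in wK$ has $m(z)=w$ unless it lies in $wK_s$ for some $s\notin\In(w)$. In that case $m(z)>w$.
\item[(ii)] $m(z')\le m(z)$ for all $z'$ near $z$.
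\item[(iii)] The function $m$ is non-decreasing along geodesics from $o$. Such a geodesic, on continuing past a point $z$, immediately enters the interior of $m(z)K$.
\end{enumerate}

The {\it shadow} $\Sh(w)=\{z:m(z)\ge w\}$ is an intersection of closed half-spaces, so it is convex. It contains $wK$. A compact set meets finitely many chambers, and hence finitely many shadows. By Lemma \ref{small},
\begin{enumerate}
\item[(iv)] For each $\epsilon>0$, only finitely many shadows have size greater than $\epsilon$.
\end{enumerate}

List the elements of $W$ as $w_0=1,w_1,w_2,\ldots$ so that each comes after all of its predecessors. Define
$$U_n=\{z\in X:m(z)\in\{w_0,\ldots,w_n\}\},\qquad F_n=(w_0K\cup\cdots\cup w_nK)\setminus U_n,$$
and for $n\ge1$,
$$O_n=F_{n-1}\cap U_n,\qquad Q_n=\bigcup_{s\notin\In(w_n)}w_nK_s.$$
The sets $U_n$ are open by (ii), and they exhaust $X$. By (i), $F_0=\bigcup_{s\in S}K_s$ and
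$$F_n=(F_{n-1}\setminus O_n)\cup Q_n.$$
The set $O_n$ is open in $\ov{F}_{n-1}$ and lies in the compact union of the mirrors $w_nK_s$ with $s\in\In(w_n)$. By (i), its frontier in $\ov F_{n-1}$ lies in $Q_n$. By Lemma \ref{mirrors}, $Q_n$ is connected, and $\ov Q_n$ and $\ov F_0$ are simply connected.

For $z\in\ov X\setminus U_n$, let $\psi_n(z)$ be the first point outside $U_n$ on the geodesic from $o$ to $z$. If there is no such point, put $\psi_n(z)=z$.

\begin{lemma}\label{exit}
The map $\psi_n:\ov X\setminus U_n\to\ov F_n$ is continuous, and $\psi_0$ is the identity on $\ov F_0$. For $\xi\in\partial X$ we have $\psi_n(\xi)\to\xi$. Moreover $\psi_n(\xi)=\psi_{n-1}(\xi)$ unless $\psi_{n-1}(\xi)\in O_n$, in which case $\psi_n(\xi)\in\ov Q_n$.
\end{lemma}

\begin{proof}
An exit point lies in the closure of $U_n$, and hence in $F_n$. A ray which never exits eventually stays in one of $w_0K,\ldots,w_nK$ by (iii), and the limit sets of these chambers lie in $\ov F_n$.

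Geodesics from $o$ vary continuously with their endpoints in $\ov X$. Since $U_n$ is open, the exit time is lower semicontinuous, with values in $(0,\infty]$. A geodesic which continues past its exit point immediately enters an open set disjoint from $U_n$, by (iii). Also, the exit time never exceeds the length of the geodesic. So the exit time is upper semicontinuous as well, and $\psi_n$ is continuous.

A geodesic from $o$ to a point of $\ov F_0$ stays in $K$, so it meets no wall before its end. Hence $\psi_0$ fixes $\ov F_0$. We have $\psi_n(\xi)\to\xi$ because the $U_n$ exhaust $X$. Finally, if $\psi_{n-1}(\xi)\in O_n$, then the ray to $\xi$ enters $w_nK$ at this point. By (i) it either stays in that chamber or exits $U_n$ at a point of $Q_n$.
\end{proof}

The next lemma pushes paths, loops and disks from $\ov F_0$ out to $\partial X$.

\begin{lemma}\label{push}
Let $\Delta$ be an interval, a circle or a disk. Suppose $\gamma:\partial\Delta\to\partial X$ is continuous and $f_0:\Delta\to\ov F_0$ is a continuous extension of $\psi_0\gamma$. Then there are continuous maps $f_n:\Delta\to\ov F_n$ extending $\psi_n\gamma$ such that:
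\begin{enumerate}
\item $f_n(t)=f_{n-1}(t)$ unless $f_{n-1}(t)\in O_n$, in which case $f_n(t)\in\ov Q_n$.
\item If $f_k(t)\in\Sh(w)$, then $f_n(t)\in\ov{\Sh(w)}$ for all $n\ge k$.
\item The $f_n$ converge uniformly to a map $f:\Delta\to\partial X$ extending $\gamma$.
\end{enumerate}
If $\Delta$ is a circle and $f_0(\Delta)\subset F_0$, we may arrange that $f_n(\Delta)\subset F_n$ for all $n$.
\end{lemma}

\begin{proof}
Given $f_{n-1}$, let $V=f_{n-1}^{-1}(O_n)$ and let $Z$ be the frontier of $V$ in $\Delta$. Define $g$ to be $f_{n-1}$ on $Z$ and $\psi_n\gamma$ on $\ov V\cap\partial\Delta$. By Lemma \ref{exit} these agree where both are defined, and $g$ takes values in $\ov Q_n$.

Now $g(Z)$ lies in $Q_n$, which is a locally finite complex and is open in $\ov Q_n$. As such a complex is an absolute neighborhood retract, $g$ extends over a compact polyhedral neighborhood $Z'$ of $Z$, keeping its given values on $\ov V\cap\partial\Delta$. Each component of $\partial\Delta\setminus Z'$ lies either in $V$ or outside $\ov V$. So $g$ is now defined on a subpolyhedron $Z'\cup(\ov V\cap\partial\Delta)$ of $\Delta$. Since $\ov Q_n$ is simply connected, $g$ extends over $\Delta$, one simplex at a time. Let $f_n$ be $g$ on $\ov V$ and $f_{n-1}$ elsewhere. Then $f_n$ is continuous, extends $\psi_n\gamma$, and satisfies (1). If $\Delta$ is a circle, the extension can be made in the connected complex $Q_n$.

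By (1), a point $z$ is moved at step $n$ only if $z\in X$ and $m(z)=w_n$, and it is then moved into $\ov{w_nK}$. So $m(f_n(t))$ is non-decreasing in $n$ as long as $f_n(t)\in X$, and the sequence is constant once it reaches $\partial X$. This proves (2).

If the first step after $k$ at which $f_k(t)$ is moved is step $n$, then $f_k(t)$ and all later values lie in $\ov{\Sh(w_n)}$. By (iv) the sequence of maps is uniformly Cauchy. Its limit misses each of the open sets $U_k$, so it takes values in $\partial X$. It extends $\gamma$ by Lemma \ref{exit}.
\end{proof}

Together with Lemmas \ref{hyp} and \ref{cube}, the following gives the Main Theorem.

\begin{thm}\label{mainthm}
The boundary $\partial G=\partial X$ is simply connected and has dimension two. For all $\xi,\zeta\in\bS$, every neighborhood of $\zeta$ in $\partial X$ contains a loop which is essential in $\partial X-\{\xi\}$. In particular, $\partial X$ is not locally simply connected at any point of $\bS$.
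\end{thm}

\begin{proof}
Let $\Delta$ be an interval or a disk, and let $\gamma:\partial\Delta\to\partial X$ be continuous. Since $\ov F_0$ is simply connected, $\psi_0\gamma$ extends over $\Delta$. By Lemma \ref{push}, so does $\gamma$. Thus $\partial X$ is simply connected.

Fix $\xi\in\bS$ and a vertex $x$ of $Y$. By Proposition \ref{puncture} there is a petal $\lambda$ at $x$ which is essential in $\ov N-\{\xi\}$. Let $f_0$ be its image under the bounded homotopy equivalence $L\to F_0$ of Lemma \ref{mirrors}. The homotopy inverse, followed by the retraction $L\to N$, extends to a map $\ov F_0-\{\xi\}\to\ov N-\{\xi\}$ which sends $f_0$ to a loop homotopic to $\lambda$. So $f_0$ is essential in $\ov F_0-\{\xi\}$.

Lemma \ref{push} gives loops $f_n$ in $F_n$ which converge to a loop $f$ in $\partial X$. Let $Z_x$ be the union of the sets $\ov{\Sh(s)}$, over the finitely many $s\in S$ for which $f_0$ meets $K_s$. By Lemma \ref{push}(2), $f$ and all the $f_n$ lie in $Z_x$.

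\medskip

\noindent{\it Claim:} The loop $\psi_0f$ lies in $F_0$ and is homotopic to $f_0$ in $F_0$.

\smallskip

If $z\in\Sh(s)$ and $\psi_0(z)\in K_{s'}$, then $s\le m(z)$ and $s'\le m(z)$. So $s$ and $s'$ are equal or adjacent. By continuity, $\psi_0(Z_x)$ lies in a finite union of mirrors. The loops $\psi_0f_n$ converge uniformly to $\psi_0f$ in this finite complex, and so they are homotopic to $\psi_0f$ for large $n$.

Where $f_{n-1}$ and $f_n$ differ, both lie in the convex set $w_nK$, which misses $U_0$. So the geodesic homotopy between them takes place in $X\setminus U_0$, and $\psi_0$ carries it to a homotopy in $F_0$. Hence every $\psi_0f_n$ is homotopic in $F_0$ to $\psi_0f_0=f_0$. This proves the claim.

\medskip

The only point which $\psi_0$ sends to $\xi$ is $\xi$ itself. So by the claim $f$ misses $\xi$, and a null-homotopy of $f$ in $\partial X-\{\xi\}$ would give one of $f_0$ in $\ov F_0-\{\xi\}$. Thus $f$ is essential in $\partial X-\{\xi\}$.

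Now let $x$ tend to $\zeta\in\bS$. The mirrors met by $f_0$ stay a bounded distance from $x$, so they converge to $\zeta$. Since $K_s\subset\Sh(s)$, it follows from (iv) that $Z_x$ converges to $\zeta$. This gives the required loops in every neighborhood of $\zeta$. If $\xi\ne\zeta$, then $\partial X-\{\xi\}$ is a neighborhood of $\zeta$, so $\partial X$ is not locally simply connected at $\zeta$.

Finally, $\partial G$ is a locally connected continuum by \cite{BM} and \cite{Swarup}. A simply connected, locally connected continuum of dimension at most one is a dendrite, and so is locally contractible. Hence $\dim\partial G\ge2$, and equality holds by Lemma \ref{hyp}.
\end{proof}

\end{document}
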